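# The Federbush model at arbitrary coupling, twist fields and polynomial energy bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Wightman axioms and asymptotic completeness for the Federbush model at every real value of the coupling constant λ. The theorem of Ruijsenaars (1982) is restricted to |λ| < 1/2. Our result holds for any finite number of massive Dirac fields and complex scalar fields, so it also covers the bosonic Federbush model. The fields generate a graded-local net of von Neumann algebras. For Dirac fields at non-integer coupling we also prove the field equations. The main step is a polynomial energy bound for the U(1) twist fields of free massive fermions and bosons.

## Introduction

An interacting quantum field theory is called exactly solvable when the matrix elements of its fields can be written down. Such formulas do not show that the theory exists. A product of two fields involves an infinite sum over intermediate states, and both temperedness and locality depend on controlling that sum. The Federbush model is one of the oldest massive theories in which this problem appears.

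This paper has three goals:

1. to bound the twist fields of free massive charged fields by a power of the energy, for every twist angle;
2. to deduce the Wightman axioms and asymptotic completeness for the Federbush model at every coupling;
3. to show that the resulting Dirac fields solve the Federbush field equations.

### 0.1. The Federbush model in physics and mathematics

Consider $N$ massive charged fields on two-dimensional Minkowski space, with conserved currents $J_1,\dots,J_N$. Let $(\lambda_{jl})$ be a real antisymmetric matrix. For Dirac fields, the Federbush model has the Lagrangian
$$\mathcal L=\mathcal L_{\rm free}+2\pi\sum_{j<l}\lambda_{jl}\,\bigl(J_j^0J_l^1-J_j^1J_l^0\bigr). \tag{0.1}$$
The original model has $N=2$ and $\lambda=\lambda_{12}$. Federbush solved it formally in 1961 [Fe], and Wightman took up the problem of fitting it into axiomatic field theory [W]. The solution can be written with normal ordered exponentials of quadratic expressions in free fields [SMJ, R1, CF]. The analogous formulas for complex scalar fields define the bosonic Federbush model.

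Ruijsenaars established the Wightman axioms and asymptotic completeness for two Dirac fields with $|\lambda|<1/2$ [R2]. According to Summers' survey [Su, Section 2], locality is verified there only for sufficiently small $|\lambda|$.

Tanimoto constructed Haag–Kastler nets with the Federbush S-matrix for all couplings [T]. His local observables come from the split property, and the construction does not produce pointlike fields.

Related results are known for the massive Ising model. Palmer and Tracy constructed it by Euclidean methods [PT]. Bostelmann and Cadamuro obtained closed local operators from its form factors in Minkowski space, without a common invariant domain [BC].

To our knowledge, the Wightman axioms have remained open for Dirac fields with non-integer $|\lambda|\ge 1/2$, and for scalar fields at every non-integer coupling.

### 0.2. Twist fields and the operator solution

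Let $\varphi$ be a free massive charged field, and let $W_\pm=\{x\mid \pm x^1>|x^0|\}$ be the right and left wedges. For $\alpha\in\mathbb R$, the *twist field* $\sigma_\alpha$ is an explicit quadratic form on Fock space (Section 2). It satisfies
$$\varphi(y)\,\sigma_\alpha=e^{\pm i\pi\alpha}\,\sigma_\alpha\,\varphi(y)\qquad (y\in W_\pm).$$
The standard operator solution of the Federbush model is
$$\Psi_j(x)=\varphi_j(x)\prod_{l\ne j}\sigma^{l}_{\lambda_{jl}}(x), \tag{0.2}$$
where $\sigma^l$ is the twist field of the $l$-th species. Each factor is non-local with respect to some free field. When two of the fields (0.2) are exchanged, the phases cancel formally because $\lambda$ is antisymmetric. We take (0.2) as the definition of the model.

### 0.3. Main results

Let $H$ be the free Hamiltonian, $\Omega$ the Fock vacuum, and $\mathcal D=\bigcap_n\operatorname{dom}H^n$.

**Theorem A.** *For a Dirac field or a complex scalar field of positive mass, and for every $\alpha\in\mathbb R$, there is $k$ such that $(1+H)^{-k}\sigma_\alpha(1+H)^{-k}$ is bounded.*

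**Theorem B.** *Take $N$ species of positive mass, each a Dirac field or a complex scalar field, and any real antisymmetric matrix $(\lambda_{jl})$.*

1. *The fields (0.2) and their adjoints satisfy all Wightman axioms on $\mathcal D$. That is, they are Poincaré covariant operator-valued tempered distributions preserving $\mathcal D$, the energy is positive, and the vacuum is unique and cyclic. At spacelike separation two Dirac fields anticommute and all other pairs commute.*
2. *The closures of the smeared fields generate a graded-local net of von Neumann algebras, and $\Omega$ is cyclic for the algebra of every double cone.*
3. *The Haag–Ruelle scattering theory is asymptotically complete. On particles of species $j_\mu$, charge $q_\mu=\pm1$ and rapidity $\theta_\mu$, the S-matrix is $e^{-2\pi i\Theta}$, where*
$$\Theta=\sum_{\mu<\nu}\lambda_{j_\mu j_\nu}\,q_\mu q_\nu\operatorname{sgn}(\theta_\mu-\theta_\nu). \tag{0.3}$$
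4. *Suppose that all species are Dirac fields and that no $\lambda_{jl}$ is a non-zero integer. Then the Euler–Lagrange equations of (0.1) hold, with products defined by symmetric point splitting.*

For integer $\alpha$ the twist field is a sign operator, so the corresponding species decouple. This explains the exception in (4). We make no statement about field equations for scalar species. The S-matrix depends only on $\lambda$ modulo integers, but the Dirac fields (0.2) and their equations depend on $\lambda$ itself.

### 0.4. Method

We estimate $e^{-\tau H}\sigma_\alpha e^{-\tau H}$ by Fredholm determinants. The damping confines rapidities to an interval of length about $\log(1/\tau)$. So Theorem A follows if the logarithms of the determinants grow linearly in this length.

For fermions with $|\alpha|\ge1/2$, the relevant convolution operators are unbounded. Their exponentially growing parts have finite rank, and we treat the remaining borderline part by subharmonicity. For bosons, the pair creation operator has norm exactly one and the factors of $\sigma_\alpha$ cannot be estimated separately. We use the fact that the kernels together form a unitary matrix, and apply Neretin's fixed point method for Gaussian operators [N].

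The passage from energy bounds to local fields follows Fredenhagen and Hertel [FH]. Affiliation with wedge algebras was used for form factor expansions in [BC], and our twisted wedge algebras are a symmetric, graded version of those in [T].

**Outline.** Section 1 fixes the notation for free fields. Section 2 defines the twist fields and proves their exchange relation. Theorem A is proved in Section 3. Locality is proved in Section 4, asymptotic completeness and cyclicity in Section 5, and the field equations in Section 6.

## 1. Free fields and tempered forms

In this section we describe one free species, treating both statistics together. Set $\eta=1$ for a boson and $\eta=-1$ for a fermion.

### 1.1. Free charged fields

Fix $m>0$. Put $p(\theta)=m(\cosh\theta,\sinh\theta)$, $p\cdot x=p^0x^0-p^1x^1$ and $\partial_\pm=\partial_0\mp\partial_1$. Then
$$\partial_\pm e^{ip(\theta)\cdot x}=ime^{\pm\theta}e^{ip(\theta)\cdot x}.$$

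We work on the symmetric or antisymmetric Fock space over $L^2(\mathbb R)\oplus L^2(\mathbb R)$, with annihilators $a(\theta),b(\theta)$. The operators $a(u)=\int u(\theta)a(\theta)d\theta$, $a^*(u)$, $b(u)$, $b^*(u)$ are all linear in $u$, and $(u,v)=\int uv$ is bilinear. The charge $Q$ is the number of $a$-particles minus the number of $b$-particles. Translations act by $U(x)=e^{iP\cdot x}$, and boosts shift the rapidities.

The free field is
$$\varphi_s(x)=c_0\int e^{s\theta}\Bigl(e^{ip(\theta)\cdot x}\,b^*(\theta)+e^{i\pi s}e^{-ip(\theta)\cdot x}\,a(\theta)\Bigr)d\theta,\qquad c_0=\sqrt{m/4\pi}.$$
Here $s=0$ for a boson and $s=\pm\frac12$ for a fermion. In the second case we write $\varphi_\pm$. These components are canonically normalized and satisfy the Dirac equation $\partial_\pm\varphi_\mp=im\varphi_\pm$.

We usually omit $s$. We write $\varphi^{(-1)}=\varphi$ and $\varphi^{(1)}=\varphi^*$, so that $\varphi^{(q)}$ changes the charge by $q$.

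For $h\in C_c^\infty(\mathbb R^2)$ we have $\varphi(h)=b^*(v_h)+a(u_h)$, where
$$v_h(\theta)=c_0e^{s\theta}\int h(x)e^{ip(\theta)\cdot x}dx,\qquad u_h(\theta)=v_h(\theta+i\pi)=\eta\,v_h(\theta-i\pi).$$
If $x\in W_\pm$, then $|e^{ip(\theta)\cdot x}|\le1$ on the strip $0\le\mp\operatorname{Im}\theta\le\pi$. Integration by parts shows that, for $h$ supported in $W_\pm$, the function $v_h$ decreases faster than any exponential on that strip.

Put $\hat u(\nu)=\int e^{\nu\theta}u(\theta)d\theta$. Shifting the contour, we obtain:

**Lemma 1.1.** *If $h\in C_c^\infty(W_\pm)$, then $\hat u_h=\rho_\pm\hat v_h$, where $\rho_+(\nu)=\eta e^{i\pi\nu}$ and $\rho_-(\nu)=e^{-i\pi\nu}$.*

### 1.2. Tempered forms

Let $\mathcal D_0$ be the space of finite-particle vectors whose wave functions are smooth and, with all derivatives, decrease faster than any exponential. It is dense in $\mathcal D$ for the norms $\|\xi\|_n=\|(1+H)^n\xi\|$. It is preserved by the smeared free fields.

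We call a sesquilinear form $T$ on $\mathcal D_0$ *tempered* if $|\langle\xi,T\xi'\rangle|\le c\|\xi\|_k\|\xi'\|_k$ for some constant $c$ and some integer $k\geq 0$. Such a form extends uniquely to $\mathcal D$. The form $\varphi(0)$ is tempered, since
$$\|a(u)\xi\|\le\|(m\cosh\theta)^{-1}u\|_2\,\|H\xi\|,$$
and likewise for $b$.

Set $T(x)=U(x)TU(x)^*$ and $T(f)=\int f(x)T(x)dx$.

**Lemma 1.2** ([FH]). *Let $T$ be tempered and $f\in\mathcal S(\mathbb R^2)$. Then $T(f)$ is an operator from $\mathcal D$ to $\mathcal D$, and*
$$\|T(f)\xi\|_n\le c_n\sum_{r\le n+k}\|\partial_0^rf\|_{L^1}\,\|\xi\|_{n+2k}. \tag{1.1}$$
*Its adjoint restricts to $T^*(\bar f)$ on $\mathcal D$.*

*Proof.* As forms, $[H,T(f)]=T(i\partial_0f)$. Hence
$$(1+H)^nT(f)=\sum_r\binom{n+k}{r}(1+H)^{-k}\,T\bigl((i\partial_0)^rf\bigr)\,(1+H)^{n+k-r}.$$
This gives (1.1). The last statement follows from the definition. ∎

## 2. Twist fields

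In this section we recall the twist fields and verify their exchange relation for all $\alpha$. The formulas are known [SMJ, R1, CF, BD]. We give the verification to fix conventions and domains.

### 2.1. Definition of twist fields

To a matrix of integral kernels $M=\begin{pmatrix}X&Y\\Y'&X'\end{pmatrix}$ we associate the *Gaussian form*
$$G(M)=\exp\Bigl(\iint X(\phi,\theta)\,a^*(\theta)b^*(\phi)\Bigr)\;\Gamma(Y'^{\,t}\oplus Y)\;\exp\Bigl(\iint X'(\theta,\phi)\,b(\phi)a(\theta)\Bigr).$$
Here $\Gamma$ is second quantization and $t$ denotes the transpose.

Our kernels will be bounded operators on $L^2(e^{2\beta\theta}d\theta)$ for some real $\beta$. Every matrix element of $G(M)$ on $\mathcal D_0$ is then a finite sum of well-defined terms. The canonical relations give
$$a(u)\,G=b^*(Xu)\,G+G\,a(Y'u),\qquad G\,b^*(v)=b^*(Yv)\,G+\eta\,G\,a(X'v). \tag{2.1}$$

Let $\alpha\in\mathbb R$. Put $\beta=\alpha$ for a fermion and $\beta=\alpha-\lfloor\alpha\rfloor-\frac12$ for a boson. Put $\epsilon=e^{i\pi(\alpha-\beta)}$, so that $\epsilon^2=-\eta$. Define
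$$A(\theta)=\frac{\sin\pi\alpha}{2\pi i\,\epsilon}\,\frac{e^{-\beta\theta}}{\cosh(\theta/2)},\qquad C(\theta)=\cos\pi\alpha\;\delta(\theta)-\frac{\sin\pi\alpha}{2\pi}\operatorname{pv}\frac{e^{-\beta\theta}}{\sinh(\theta/2)}. \tag{2.2}$$
We identify a function $g$ with the convolution operator with kernel $g(\theta-\phi)$. The twist field is
$$\sigma_\alpha=G\begin{pmatrix}A&C\\C&A\end{pmatrix}.$$

It is boost invariant, commutes with $Q$, and has vacuum expectation value $1$. Replacing $\alpha$ by $-\alpha$ replaces $A(\theta)$ and $C(\theta)$ by $\overline{A(-\theta)}$ and $\overline{C(-\theta)}$. Hence $\sigma_\alpha^*=\sigma_{-\alpha}$. For integer $\alpha$ we have $\sigma_\alpha=(-1)^{\alpha Q}$.

Recall the Fourier transforms
$$\int \frac{e^{-i\kappa\theta}\,d\theta}{\cosh(\theta/2)}=\frac{2\pi}{\cosh\pi\kappa},\qquad \operatorname{pv}\!\int\frac{e^{-i\kappa\theta}\,d\theta}{\sinh(\theta/2)}=-2\pi i\tanh\pi\kappa .$$
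For $|\operatorname{Re}\nu-\beta|<\frac12$ and $w=\pi(\nu-\beta)$, they give
$$\hat A(\nu)=\frac{\sin\pi\alpha}{i\epsilon\cos w},\qquad \hat C(\nu)=\frac{\cos(w+\pi\alpha)}{\cos w}. \tag{2.3}$$

### 2.2. Exchange relation

**Proposition 2.1.** *If $h\in C_c^\infty(W_\pm)$, then as forms on $\mathcal D_0$,*
$$\varphi^{(q)}(h)\,\sigma_\alpha=e^{\mp i\pi q\alpha}\,\sigma_\alpha\,\varphi^{(q)}(h).$$

*Proof.* By (2.1),
$$\begin{aligned}\varphi(h)\sigma_\alpha&=b^*(v_h+Au_h)\,\sigma_\alpha+\sigma_\alpha\,a(Cu_h),\\ \sigma_\alpha\varphi(h)&=b^*(Cv_h)\,\sigma_\alpha+\sigma_\alpha\,a(u_h+\eta Av_h).\end{aligned} \tag{2.4}$$
Put $z=e^{\pm i\pi\alpha}$. In Lemma 1.1 we have $\rho_\pm=\mp\epsilon ze^{\pm iw}$. Hence (2.3) gives
$$\hat A\rho_\pm=\pm iz\,\frac{\sin\pi\alpha\;e^{\pm iw}}{\cos w},\qquad \frac{\eta\hat A}{\rho_\pm}=\mp iz^{-1}\,\frac{\sin\pi\alpha\;e^{\mp iw}}{\cos w}.$$
For either sign,
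$$\cos(w+\pi\alpha)=e^{\mp i\pi\alpha}\cos w\pm i\sin\pi\alpha\;e^{\pm iw}.$$
Therefore $1+\hat A\rho_\pm=z\hat C$ and $1+\eta\hat A/\rho_\pm=z^{-1}\hat C$. Inverting the transform on the line $\operatorname{Re}\nu=\beta$, we obtain
$$v_h+Au_h=z\,Cv_h,\qquad Cu_h=z\,(u_h+\eta Av_h). \tag{2.5}$$
With (2.4), this proves the case $q=-1$. The case $q=1$ follows by taking the adjoint of the relation for $-\alpha$. ∎

## 3. Polynomial energy bounds

In this section we prove Theorem A. We may assume that $\alpha\notin\mathbb Z$.

For $0<\tau\le1$, put $L=\log(2/\tau)$ and let $d$ be multiplication by $d(\theta)=e^{-\tau m\cosh\theta}$. Constants may depend on $\alpha$ and $m$, but not on $\tau$. We have
$$\|d\|_2^2=O(L),\qquad \|e^{\zeta\theta}d\|_2\le e^{O(L)}$$
uniformly for $\zeta$ in a bounded set. Moreover,
$$e^{-\tau H}\sigma_\alpha e^{-\tau H}=G\begin{pmatrix}dAd&dCd\\dCd&dAd\end{pmatrix}. \tag{3.1}$$

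We write $\tilde g(\kappa)=\hat g(-i\kappa)$ for the Fourier transform. On operators, $\|\cdot\|_p$ is the Schatten norm. The Kato–Seiler–Simon inequality [Si, Theorem 4.1] states that
$$\|f_1(\theta)f_2(-i\partial_\theta)\|_p^p\le(2\pi)^{-1}\|f_1\|_p^p\,\|f_2\|_p^p\qquad(p\ge2).$$
Apply it with $f_1=d$, $f_2=|\tilde g|^{1/2}$ and $p=2n$. Hölder's inequality and $d\le1$ then give
$$\|d\,g\,d\|_n^n\le(2\pi)^{-1}\|d\|_2^2\int|\tilde g(\kappa)|^nd\kappa\qquad(n\ge1). \tag{3.2}$$

### 3.1. Fermions

For a trace class operator $X$ with singular values $s_n(X)$, set
$$\Phi(X)=\log\det(1+|X|)=\sum_n\log(1+s_n(X)).$$
Then $\Phi(X)\le\|X\|_1$, and $\Phi(X+X')\le\Phi(X)+\Phi(X')$ by [SS]. In particular $\Phi$ is continuous in trace norm.

The polar decomposition gives $\Phi(X)=\sup_{\|R\|\le1}\log|\det(1+RX)|$. Hence $\Phi$ is subharmonic along holomorphic families of trace class operators.

**Lemma 3.1.** *Suppose that $g(\theta)$ is a finite linear combination of a Schwartz function, real exponentials $e^{\mu\theta}$ (with $\mu=0$ allowed), and $\tanh\theta$. Then $dgd$ is of trace class and $\Phi(dgd)=O(L)$.*

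*Proof.* By subadditivity we may treat each term separately. For a Schwartz function, use (3.2) with $n=1$. For an exponential, $dgd$ has rank one and norm at most $e^{O(L)}$, so $\Phi(dgd)=O(L)$.

It remains to treat $1+\tanh\theta$. Put
$$g_\zeta(\theta)=e^{\zeta\theta}(1+\tanh\theta)=\frac{e^{(\zeta+1)\theta}}{\cosh\theta}\qquad(\zeta\in\mathbb C).$$
The operator $dg_\zeta d$ is the convolution by $1/\cosh$, multiplied by $de^{(\zeta+1)\theta}$ on the left and by $de^{-(\zeta+1)\theta}$ on the right. Splitting the convolution into two square roots writes it as a product of two entire Hilbert–Schmidt families. So it is an entire trace class family.

For $-1\le\operatorname{Re}\zeta<0$, the Fourier transform of $g_\zeta$ is
$$-\frac{\pi}{\sin\bigl(\pi(\zeta-i\kappa)/2\bigr)}.$$
For $0<\operatorname{Re}\zeta\le1$, the same expression is the Fourier transform of
$$g_\zeta-2e^{\zeta\theta}=-\frac{e^{(\zeta-1)\theta}}{\cosh\theta}.$$
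In both cases its $L^1$ norm is $O(\log(2/|\operatorname{Re}\zeta|))$. By (3.2) and the rank one estimate,
$$\Phi(dg_\zeta d)\le cL\,\log\frac{2}{|\operatorname{Re}\zeta|}\qquad(|\zeta|=1,\ \zeta\ne\pm i).$$
The right side is integrable over the unit circle. The sub-mean value inequality gives $\Phi(dg_0d)=O(L)$. ∎

**Proposition 3.2.** *For a fermion, the form (3.1) is bounded, with norm at most $e^{O(L)}$.*

*Proof.* Let $C_0$ be obtained from $C$ in (2.2) by omitting the factor $e^{-\beta\theta}$. Its Fourier transform is $\cos\pi\alpha+i\sin\pi\alpha\tanh\pi\kappa$, so $\|C_0\|\le1$.

The functions $A$ and $C-C_0$ are smooth. On each half-line $\pm\theta\ge1$ they are convergent series in
$$e^{-\beta\theta-(n+1/2)|\theta|}\quad\text{and}\quad e^{-(n+1/2)|\theta|},\qquad n\ge0.$$
Only finitely many terms fail to decay. Subtract each growing term, extended to $\mathbb R$ as a single exponential; it decays at the other end. Then subtract a combination of $1$ and $\tanh\theta$ to remove the limits at $\pm\infty$. The remainder is a Schwartz function. By Lemma 3.1, the operators $X=dAd$ and $K=d(C-C_0)d$ satisfy $\Phi(X)+\Phi(K)=O(L)$.

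We now estimate the three factors of (3.1). By the singular value decomposition, the first factor is
$$\prod_n\bigl(1+s_n(X)\,a^*(u_n)b^*(v_n)\bigr)$$
with orthonormal families $(u_n)$ and $(v_n)$. Its norm is at most $e^{\Phi(X)}$. The same bound holds for the last factor.

For the middle factor, write $dCd=dC_0d+K$. The $n$-th singular value of any finite-dimensional compression of $dCd$ is at most $1+s_n(K)$. Hence all exterior powers of $dCd$, and of its transpose, have norm at most $e^{\Phi(K)}$. Thus (3.1) has norm at most $e^{2\Phi(X)+2\Phi(K)}$. ∎

### 3.2. Bosons

The next lemma is a quantitative boundedness criterion for Gaussian operators. The fixed point argument is due to Neretin [N].

**Lemma 3.3.** *Let $\eta=1$. Suppose that $M=\begin{pmatrix}X&Y\\Y'&X'\end{pmatrix}$ has norm $r<1$ on $L^2\oplus L^2$, and that $X,X'$ are of trace class. Then*
$$\|G(M)\|^2\le\det(1-|X|)^{-1}\det(1-|X'|)^{-1}.$$

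*Proof.* Let $P$ be a real orthogonal projection of finite rank. Compressing $G(M)$ by $\Gamma(P\oplus P)$ compresses each entry of $M$ by $P$. This does not increase $\|M\|$ or any singular value. So we may replace $L^2$ by $\mathbb C^n$.

Use the Bargmann space of entire functions of $(x,y)\in\mathbb C^n\times\mathbb C^n$, where $a^*=x$ and $b^*=y$. The operator $G=G(M)$ has the kernel
$$\exp\bigl((y,Xx)+(y,Y\bar y')+(\bar x',Y'x)+(\bar x',X'\bar y')\bigr).$$
Since $r<1$, this kernel is square integrable for the Gaussian measure, so $G$ is bounded. Its adjoint is the Gaussian operator of $\begin{pmatrix}X'^*&Y^*\\Y'^*&X^*\end{pmatrix}$, and this matrix also has norm $r$.

For $\|Z\|\le r$, put $g_Z=e^{(y,Zx)}$. For a linear function $\ell$ of $(x,y)$, Gaussian integration gives
$$G(e^\ell g_Z)=\det(1-X'Z)^{-1}\,e^{B(\ell)}\,e^{R\ell}\,g_{Z'},\qquad Z'=X+YZ(1-X'Z)^{-1}Y'. \tag{3.3}$$
Here $B$ is a quadratic form and $R$ a linear map on the space of linear functions.

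If $\xi=(1-X'Z)^{-1}Y'x$, then $M(x,Z\xi)=(Z'x,\xi)$. Hence $|Z'x|^2+|\xi|^2\le r^2(|x|^2+|\xi|^2)$, and so $\|Z'\|\le r$.

Hölder's inequality gives $|\operatorname{tr}(X'Z)^k|\le\operatorname{tr}|X'|^k$. Expanding the logarithm, we get
$$|\det(1-X'Z)|^{-1}\le\det(1-|X'|)^{-1}.$$

Now apply (3.3) first to $G$ and then to $G^*$. By Brouwer's theorem, the composite map on the ball $\|Z\|\le r$ has a fixed point $Z$. For this $Z$, with new $B$ and $R$,
$$G^*G(e^\ell g_Z)=\mu\,e^{B(\ell)}e^{R\ell}g_Z,\qquad 0<|\mu|\le\det(1-|X|)^{-1}\det(1-|X'|)^{-1}.$$

Let $\mathcal P_k$ be the space of polynomials of degree at most $k$. Comparing Taylor coefficients in $\ell$ shows that $G^*G$ preserves $\mathcal P_kg_Z$. It acts on $\mathcal P_kg_Z/\mathcal P_{k-1}g_Z$ as $\mu\operatorname{Sym}^kR$. Since $G^*G$ is bounded, the eigenvalues of $R$ have modulus at most one. Since $G^*G$ is self-adjoint, its norm on each $\mathcal P_kg_Z$ is therefore at most $|\mu|$.

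The closure of $\bigcup_k\mathcal P_kg_Z$ contains all vectors $e^\ell g_Z$. Their span is invariant under the Weyl operators, so it is dense by irreducibility. Thus $\|G\|^2\le|\mu|$. ∎

**Proposition 3.4.** *For a boson, the form (3.1) is bounded, with norm at most $e^{O(L)}$.*

*Proof.* Here $|\beta|<\frac12$ and $\epsilon=\pm i$, so (2.3) applies on the imaginary axis. It gives
$$\tilde A(\kappa)=\frac{-\cos\pi\beta}{\cos\pi(\beta+i\kappa)},\qquad \tilde C(\kappa)=\frac{\epsilon\sinh\pi\kappa}{\cos\pi(\beta+i\kappa)}.$$
Since $|\cos\pi(\beta+i\kappa)|^2=\cos^2\pi\beta+\sinh^2\pi\kappa$, we have $|\tilde A\pm\tilde C|=1$. Hence $\begin{pmatrix}A&C\\C&A\end{pmatrix}$ is unitary, and the matrix in (3.1) has norm at most $e^{-2m\tau}<1$.

By Lemma 3.3 and (3.2), the logarithm of the norm of (3.1) is at most
$$\sum_{n\ge1}\frac1n\|dAd\|_n^n\le\frac{\|d\|_2^2}{2\pi}\int-\log\bigl(1-|\tilde A(\kappa)|\bigr)\,d\kappa .$$
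The integrand decays exponentially, and its only singularity is a logarithmic one at $\kappa=0$. So the right side is $O(L)$. ∎

### 3.3. Proof of Theorem A

By Propositions 3.2 and 3.4, there is $n>0$ such that
$$\|e^{-\tau H}\sigma_\alpha e^{-\tau'H}\|\le c\,(1+\tau^{-n}+\tau'^{-n})\qquad(\tau,\tau'>0).$$
Take an integer $k>n$ and insert
$$(1+H)^{-k}=\frac1{(k-1)!}\int_0^\infty\tau^{k-1}e^{-\tau}e^{-\tau H}d\tau$$
on both sides of $\sigma_\alpha$. The double integral converges absolutely in norm. Thus $\sigma_\alpha$ is tempered. ∎

## 4. The Federbush fields

In this section we define the interacting fields and prove their locality.

### 4.1. Definition and covariance

Let $\mathcal H$ be the graded tensor product of the Fock spaces of the $N$ species. From now on $H$, $\mathcal D$ and $\Omega$ refer to $\mathcal H$. Let $Q_j$ be the charge of species $j$. Put $\eta_{jl}=-1$ if both $j$ and $l$ are fermionic, and $\eta_{jl}=1$ otherwise.

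Define
$$\Psi_{j,s}(0)=\varphi_{j,s}(0)\otimes\bigotimes_{l\ne j}\sigma^l_{\lambda_{jl}},\qquad \Psi_j^{(-1)}=\Psi_j,\qquad \Psi_j^{(1)}=\Psi_j^*.$$
The Hamiltonians of the species commute and are each dominated by $H$. Hence a tensor product of tempered forms is tempered. By Theorem A and Lemma 1.2, the $\Psi_j^{(q)}$ are operator-valued tempered distributions preserving $\mathcal D$.

The twist fields are boost invariant, so $\Psi_{j,s}$ transforms like $\varphi_{j,s}$ under the Poincaré group. The representation of this group is the free one. It has positive energy and a unique vacuum.

Let $f,h\in C_c^\infty(\mathbb R^2)$ satisfy $\operatorname{supp}h-\operatorname{supp}f\subset W_\pm$. Then on $\mathcal D$,
$$\varphi_l^{(q')}(h)\,\Psi_j^{(q)}(f)=\eta_{jl}\,e^{\pm i\pi qq'\lambda_{jl}}\,\Psi_j^{(q)}(f)\,\varphi_l^{(q')}(h). \tag{4.1}$$
For $l\ne j$ this is Proposition 2.1, extended to $\mathcal D$ by continuity. For $l=j$ it is the locality of the free field.

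### 4.2. Locality

Let $\mathcal F(W_\pm)$ be the von Neumann algebra generated by the smeared free Dirac fields and the Weyl operators of the free scalar fields, with test functions in $C_c^\infty(W_\pm)$. These two algebras graded-commute.

We use *twisted wedge duality* for free fields [A, BW, Fo]: a bounded operator of definite fermion parity that graded-commutes with $\mathcal F(W_\mp)$ belongs to $\mathcal F(W_\pm)$.

By the *polar data* of a closable operator $R$ we mean the partial isometry, and the spectral projections of the modulus, in the polar decomposition of its closure $\bar R$.

**Lemma 4.1.** *Let $R:\mathcal D\to\mathcal D$ be continuous, closable and of definite fermion parity. Suppose that $R$ graded-commutes with all $\varphi_l^{(q)}(h)$ for $h\in C_c^\infty(W_\mp)$. Then its polar data belong to $\mathcal F(W_\pm)$.*

*Proof.* The smeared free Dirac fields are bounded and preserve $\mathcal D$.

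Let $\phi$ be a self-adjoint smeared free scalar field supported in $W_\mp$. Then
$$e^{-it\phi}He^{it\phi}=H+t\phi'+ct^2,$$
where $\phi'$ is another smeared free field and $c$ is a constant. Hence $e^{it\phi}$ is a smooth one-parameter group on the Fréchet space $\mathcal D$. For $\xi\in\mathcal D$, the derivative of $e^{-it\phi}Re^{it\phi}\xi$ vanishes. So $R$ commutes with $e^{it\phi}$.

It follows that each generator $B$ of $\mathcal F(W_\mp)$ satisfies $B\bar R\subset\pm\bar RB$, with the sign given by the grading. The same holds for $B^*$. Hence $B$ commutes with the spectral projections of $\bar R^*\bar R$ and graded-commutes with the partial isometry. Now apply twisted wedge duality. ∎

We say that an operator has *type* $(j,q)$ if it changes $Q_j$ by $q$ and commutes with the other charges. It is *neutral* if it commutes with all charges. Put
$$Z_j=\exp\Bigl(i\pi\sum_l\lambda_{jl}Q_l\Bigr).$$
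If $T$ has type $(l,q')$, then $Z_jT=e^{i\pi q'\lambda_{jl}}TZ_j$.

Let $\mathcal M_\pm$ be the von Neumann algebra generated by the neutral elements of $\mathcal F(W_\pm)$ and by the operators
$$TZ_j^{\pm q},\qquad T\in\mathcal F(W_\pm)\text{ of type }(j,q),\quad q\in\{1,-1\}.$$
This set of generators is closed under adjoints, because $\lambda_{jj}=0$.

**Lemma 4.2.** *The algebras $\mathcal M_+$ and $\mathcal M_-$ graded-commute.*

*Proof.* Neutral elements are even and commute with every $Z_j$, so it suffices to consider the other generators. Let $T\in\mathcal F(W_+)$ have type $(j,q)$ and let $T'\in\mathcal F(W_-)$ have type $(l,q')$. Then
$$\begin{aligned}(TZ_j^q)(T'Z_l^{-q'})&=e^{i\pi qq'\lambda_{jl}}\,TT'\,Z_j^qZ_l^{-q'},\\ (T'Z_l^{-q'})(TZ_j^q)&=e^{-i\pi qq'\lambda_{lj}}\,T'T\,Z_j^qZ_l^{-q'}.\end{aligned}$$
The two phases agree by antisymmetry, and $TT'=\eta_{jl}T'T$. ∎

**Theorem 4.3.** *If $f\in C_c^\infty(W_\pm)$, the polar data of $\Psi_j^{(q)}(f)$ belong to $\mathcal M_\pm$. If $f$ and $g$ have spacelike separated supports, then on $\mathcal D$,*
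$$\Psi_j^{(q)}(f)\,\Psi_l^{(q')}(g)=\eta_{jl}\,\Psi_l^{(q')}(g)\,\Psi_j^{(q)}(f).$$

*Proof.* By (4.1), the operator $R=\Psi_j^{(q)}(f)Z_j^{\mp q}$ satisfies the assumptions of Lemma 4.1. It has type $(j,q)$. So its modulus is neutral and its partial isometry $T$ has type $(j,q)$. The closure of $\Psi_j^{(q)}(f)$ has the same modulus, and its partial isometry is $TZ_j^{\pm q}$. This proves the first statement.

For the second, continuity, a partition of unity and a translation reduce us to $f\in C_c^\infty(W_+)$ and $g\in C_c^\infty(W_-)$. Let $F$ and $F'$ be the closures of the two fields. Define $F_n\in\mathcal M_+$ and $F'_n\in\mathcal M_-$ by multiplying them on the right by the spectral projections of their moduli on $[0,n]$.

For $\xi\in\mathcal D$ we have $F_n\xi\to F\xi$ and $F_n^*\xi\to F^*\xi$, and likewise for $F'$. By Lemma 4.2,
$$\langle F_n^*\xi,F'_n\xi'\rangle=\eta_{jl}\langle F_n'^*\xi,F_n\xi'\rangle\qquad(\xi,\xi'\in\mathcal D).$$
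Letting $n\to\infty$ gives the assertion. ∎

For a double cone $O$, let $\mathcal A(O)$ be the von Neumann algebra generated by the polar data of all $\Psi_j^{(q)}(f)$ with $f\in C_c^\infty(O)$. Two spacelike separated double cones lie in opposite wedges with a common edge. Thus we have:

**Corollary 4.4.** *The net $\mathcal A$ is Poincaré covariant and graded-local.*

## 5. Scattering theory

In this section we compute the scattering states directly from (4.1). The computation also gives the cyclicity of the vacuum.

Write $c^*_{j,1}=a_j^*$ and $c^*_{j,-1}=b_j^*$. Given $j$, $q$ and $u\in C_c^\infty(\mathbb R)$, choose $f\in\mathcal S(\mathbb R^2)$ such that $\varphi_j^{(q)}(f)=c^*_{j,q}(u)$. We require that $\tilde f(p)=\int f(x)e^{ip\cdot x}dx$ be supported in a small compact neighborhood of the arc of the mass shell over $\operatorname{supp}u$. Define $f_t$ by
$$\tilde f_t(p)=\exp\Bigl(it\bigl(p^0-\sqrt{(p^1)^2+m_j^2}\,\bigr)\Bigr)\tilde f(p).$$

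The one-particle component of $\Psi_j^{(q)}(x)\Omega$ is $\varphi_j^{(q)}(x)\Omega$. All other components have mass at least $m_j+2\min_lm_l$. So, if the neighborhood is small enough, then for all $t$,
$$\varphi_j^{(q)}(f_t)=c^*_{j,q}(u),\qquad \Psi_j^{(q)}(f_t)\Omega=c^*_{j,q}(u)\Omega. \tag{5.1}$$

We use the standard localization of wave packets [He], which follows from non-stationary phase. Every Schwartz seminorm of $f_t$ grows at most polynomially in $t$. If $V$ is a bounded neighborhood of the set
$$\Bigl\{\bigl(1,\;p^1/\sqrt{(p^1)^2+m_j^2}\,\bigr)\Bigm| p\in\operatorname{supp}\tilde f\Bigr\},$$
then $f_t$ differs from an element of $C_c^\infty(tV)$ by $O(|t|^{-\infty})$ in every Schwartz seminorm.

The function $\Theta$ in (0.3) is invariant under relabeling the particles, because $\lambda$ is antisymmetric. It therefore defines a self-adjoint multiplication operator on $\mathcal H$.

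**Theorem 5.1.** *Let $u_1,\dots,u_n$ be supported in disjoint compact intervals. Choose $f_1,\dots,f_n$ as above, with sufficiently small neighborhoods. Then*
$$\lim_{t\to\pm\infty}\Psi_{j_1}^{(q_1)}(f_{1,t})\cdots\Psi_{j_n}^{(q_n)}(f_{n,t})\,\Omega=e^{\pm i\pi\Theta}\,c^*_{j_1,q_1}(u_1)\cdots c^*_{j_n,q_n}(u_n)\,\Omega .$$

*Proof.* We show by induction on $n$ that the difference is $O(|t|^{-\infty})$ in every norm $\|\cdot\|_k$. The case $n=1$ is (5.1).

By (1.1) and the polynomial growth of the seminorms, the fields smeared with the $f_{\mu,t}$ preserve errors of this size. So the induction hypothesis and (5.1) allow us to replace the last $n-1$ fields by the free fields $\varphi_{j_\nu}^{(q_\nu)}(f_{\nu,t})$. This produces the terms of $\Theta$ that do not involve the first particle.

Next, replace the test functions by their compactly supported approximations. Let $s_\nu$ be the constant sign of $\theta_1-\theta_\nu$ on the supports. If the neighborhoods are small, then for $\pm t>0$ the $\nu$-th support lies relative to the first one in the wedge of sign $\mp s_\nu$.

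By (4.1), moving the first field to the right past the $\nu$-th free field gives the factor
$$\eta_{j_1j_\nu}\exp\bigl(\pm i\pi s_\nu q_1q_\nu\lambda_{j_1j_\nu}\bigr).$$
Once the first field acts on $\Omega$, restore the original test functions and use (5.1). Moving the resulting creation operator back to the left cancels the signs $\eta_{j_1j_\nu}$. The remaining phases are the terms of $\Theta$ that involve the first particle. ∎

*Proof of Theorem B (1)–(3).* The product vectors in Theorem 5.1 are total in $\mathcal H$. Hence the Haag–Ruelle wave operators are the unitaries $e^{\pm i\pi\Theta}$, and the S-matrix is
$$(e^{i\pi\Theta})^*e^{-i\pi\Theta}=e^{-2\pi i\Theta}.$$
This proves (3). It also shows that $\Omega$ is cyclic for the polynomials in the fields. Together with Section 4, this proves (1).

By the Reeh–Schlieder theorem [SW], $\Omega$ is cyclic for the polynomials with test functions in any double cone $O$. The projection $E$ onto $\overline{\mathcal A(O)\Omega}$ commutes with the polar data of these fields. So the fields preserve $\mathcal D\cap E\mathcal H$, and $E=1$. Together with Corollary 4.4, this proves (2). ∎

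## 6. Field equations

In this section all species are Dirac fields. Forms are evaluated on finite-particle vectors with compactly supported smooth wave functions.

For one species put $J_\pm=\,:\!\varphi_\pm^*\varphi_\pm\!:$. Then $J^0\pm J^1=2J_\pm$ defines the conserved current of the charge $Q$. For $y=(0,r)$, we shall see that the matrix elements of
$$\tfrac12\bigl(J_\pm(y)+J_\pm(-y)\bigr)\sigma_\alpha \tag{6.1}$$
are convergent series in real powers of $r>0$. We define the normal product $N[J_\pm\sigma_\alpha]$ as the coefficient of $r^0$.

**Proposition 6.1.** *If $\alpha\notin\mathbb Z$, then*
$$\partial_\pm\sigma_\alpha=\pm4\pi i\alpha\,N[J_\pm\sigma_\alpha].$$
*If moreover $|\alpha|<1$, the normal product is the limit of (6.1) as $r\to0$.*

*Proof.* The spatial reflection $a(\theta)\mapsto-a(-\theta)$, $b(\theta)\mapsto b(-\theta)$ exchanges $\varphi_+$ with $\varphi_-$, and $\sigma_\alpha$ with $\sigma_{-\alpha}$. So it suffices to treat $\partial_+$. Write $\sigma=\sigma_\alpha$, and for $n\in\mathbb Z$ put
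$$\chi_n=\bigl(b^*+i(-1)^na\bigr)\bigl(e^{(1/2-\alpha-n)\theta}\bigr),\qquad \chi'_n=\bigl(a^*+i(-1)^nb\bigr)\bigl(e^{(1/2+\alpha-n)\theta}\bigr).$$

*The derivative.* We have $\sigma=\,:\!e^{\mathcal K}\!:$, where
$$\mathcal K=\iint A(\phi-\theta)\bigl(a^*(\theta)b^*(\phi)+b(\theta)a(\phi)\bigr)+(C-\delta)(\phi-\theta)\bigl(a^*(\theta)a(\phi)+b^*(\phi)b(\theta)\bigr).$$
The derivation $\partial_+$ multiplies a creator of rapidity $\theta$ by $ime^\theta$, and an annihilator by $-ime^\theta$. The resulting factors $e^\theta\pm e^\phi$ cancel the denominators in (2.2) and remove the delta functions. We obtain
$$\partial_+\sigma=\frac{m\sin\pi\alpha}{\pi}\,:\!\chi'_0\,\chi_0\,\sigma\!:. \tag{6.2}$$

*The product with one field.* Let $y=\pm r(\sinh t,\cosh t)$ and $\mu=\nu+\frac12$. Shifting $\theta$ by $\mp i\pi/2$ shows that $\hat v_h(\nu)$ is the integral of $h(y)$ against
$$2c_0\,e^{\mu(t\mp i\pi/2)}K_\mu(mr).$$
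By (2.3), $\hat C=\sin\pi\mu/\sin\pi(\mu-\alpha)$. Also $2\sin\pi\mu\,K_\mu=\pi(I_{-\mu}-I_\mu)$, where $K_\mu,I_\mu$ are the modified Bessel functions. Hence, for $u\in C_c^\infty(\mathbb R)$, the distribution $h\mapsto(u,Cv_h)$ is given on $W_\pm$ by a continuous function. At $t=0$ its value is
$$\frac{c_0}{2\pi i}\int_{\operatorname{Re}\mu=\alpha+1/2}\hat u(\tfrac12-\mu)\,e^{\mp i\pi\mu/2}\,\frac{\pi\bigl(I_{-\mu}(mr)-I_\mu(mr)\bigr)}{\sin\pi(\mu-\alpha)}\,d\mu .$$
For $(u,Cu_h)$, the integrand has the additional factor $\rho_\pm=ie^{\pm i\pi\mu}$.

Move the contour to the left for the term $I_{-\mu}$ and to the right for the term $I_\mu$. This is justified by the Paley–Wiener estimates for $\hat u$, by Stirling's formula on vertical strips, and by the bound
$$|I_\mu(x)|\le c_x\,\frac{(x/2)^{\operatorname{Re}\mu}\,e^{\pi|\operatorname{Im}\mu|/2}}{\Gamma(1+\operatorname{Re}\mu)}\qquad(\operatorname{Re}\mu\ge0).$$
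The poles are at $\mu=\alpha+n$. Put
$$I_n^\alpha=\begin{cases}I_{\alpha+n}(mr),&n\ge1,\\ I_{-\alpha-n}(mr),&n\le0.\end{cases}$$
Summing the residues and using (2.4) and (2.5), we find
$$\varphi_+(0,\pm r)\,\sigma=c_0\,e^{\pm i\pi\alpha/2}\sum_n(\pm i)^nI_n^\alpha\,:\!\chi_n\sigma\!:.$$
The exchange $a\leftrightarrow b$ sends $\varphi_+$ to $i\varphi_+^*$ and $\sigma_{-\alpha}$ to $\sigma_\alpha$. Hence
$$\varphi_+^*(0,\pm r)\,\sigma=-ic_0\,e^{\mp i\pi\alpha/2}\sum_n(\pm i)^nI_n^{-\alpha}\,:\!\chi'_n\sigma\!:.$$

*The product with the current.* By Wick's theorem, $:\!\varphi_+^*(y')\varphi_+(y)\!:\sigma$ is the normal ordered product of these two expansions with $\sigma$, plus $\sigma$ times a vacuum expectation value. The latter is a constant multiple of
$$\iint e^{(\theta+\phi)/2}A(\phi-\theta)\,e^{-ip(\theta)\cdot y-ip(\phi)\cdot y'}d\theta\,d\phi .$$
For $y,y'\in W_\pm$, shift both rapidities by $\pm i\pi/2$. The integral becomes absolutely convergent, so all terms are continuous in $(y',y)$ and we may set $y'=y$.

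At $y=y'=(0,\pm r)$, the shifted integral is $\pm i$ times a function of $r$ alone. It therefore cancels in (6.1). Thus (6.1) equals
$$-ic_0^2\sum_{n+n'\ \mathrm{even}}(-1)^{(n+n')/2}\,I_{n'}^{-\alpha}\,I_n^{\alpha}\,:\!\chi'_{n'}\chi_n\sigma\!:.$$
The matrix elements of $:\!\chi'_{n'}\chi_n\sigma\!:$ grow at most exponentially in $|n|+|n'|$. The Bessel factors decrease factorially, so the expansion in powers of $r$ converges absolutely.

If $n,n'$ are both $\le0$ or both $\ge1$, the exponents of $r$ are $|n|+|n'|+2k$ with $k\ge0$. Otherwise they are $|n|+|n'|+2k\pm2\alpha$, where $|n|+|n'|$ is even and at least $2$. Exponents of the second kind are non-zero for $\alpha\notin\mathbb Z$, and positive for $|\alpha|<1$.

So only $n=n'=0$ contributes to $r^0$. Since $I_\alpha(x)I_{-\alpha}(x)\to\sin(\pi\alpha)/(\pi\alpha)$ as $x\to0$, we get
$$N[J_+\sigma]=-\frac{im}{4\pi}\,\frac{\sin\pi\alpha}{\pi\alpha}\,:\!\chi'_0\chi_0\sigma\!:.$$
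Comparison with (6.2) proves the proposition. ∎

*Proof of Theorem B (4).* The current $J_l$ acts only on the $l$-th tensor factor. So for $l\ne j$, the same point splitting defines $N[J_{l,\pm}\Psi_j]$. Apply the Leibniz rule to (0.2), and use the free Dirac equation and Proposition 6.1. We obtain
$$\partial_\pm\Psi_{j,\mp}=im_j\Psi_{j,\pm}\pm4\pi i\sum_{l\ne j}\lambda_{jl}\,N[J_{l,\pm}\Psi_{j,\mp}].$$
The interaction in (0.1) equals $4\pi\sum_{j,l}\lambda_{jl}J_{j,-}J_{l,+}$. The free Lagrangian of one species is
$$i\varphi_+^*\partial_-\varphi_++i\varphi_-^*\partial_+\varphi_-+m(\varphi_+^*\varphi_-+\varphi_-^*\varphi_+).$$
Hence the equations above are the Euler–Lagrange equations of (0.1). ∎
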